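\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}{Question}

\def\ig#1{\mathsf{IG}(#1)}
\def\pre#1#2{\langle #1 \; | \; #2 \rangle}
\def\Rel{\mathfrak{R}}
\def\C{\mathcal{C}}
\def\V{\mathbf{V}}
\def\ot{\otimes}

\begin{document}

\title[Amalgamated free products of bands]%
{Every monoid is a local submonoid of an \\ amalgamated free product of two bands}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For any monoid $M$ we construct two bands whose amalgamated free product has a local submonoid isomorphic to $M$. One of them has 20 elements, and the other is finite when $M$ is finitely presented. We deduce that the word problem and the embedding problem are undecidable for amalgams of finite bands. We also determine all pseudovarieties of cores over which these problems are decidable for amalgams of finite semigroups. Over any other pseudovariety such amalgams produce all finitely presented semigroups as subsemigroups.
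\end{abstract}

\maketitle

\section{Introduction}

Let $S$ and $T$ be semigroups whose intersection $U$ is a subsemigroup of both. The triple $[S,T;U]$ is called an \emph{amalgam} with \emph{core} $U$, and it is \emph{finite} if $S$ and $T$ are. The set $S\cup T$ has a partial multiplication, and the semigroup presented by it is the \emph{amalgamated free product}
$$S*_UT=\pre{S\cup T}{x\cdot y=xy\ (x,y\in S\text{ or }x,y\in T)}.$$
The amalgam is \emph{weakly embeddable} in a semigroup $Q$ if there are embeddings of $S$ and $T$ into $Q$ which agree on $U$. It is \emph{embeddable} if, in addition, the two images can be made to meet only in the image of $U$. Either property holds for some $Q$ if and only if it holds for the natural mappings into $S*_UT$. For background see \cite[Chapter 8]{Ho2}.

How complicated can a semigroup be if it is presented by a partial multiplication table of idempotents? This has been studied most closely for the free idempotent generated semigroups $\ig{E}$, in which only the products of basic pairs are retained. Brittenham, Margolis and Meakin \cite{BMM} found the first non-free maximal subgroup of such a semigroup, and Gray and Ru\v skuc \cite{GR} showed that all groups occur. Dolinka and Ru\v skuc \cite{DR} then proved that \emph{bands} (semigroups of idempotents) are enough, with finite bands yielding all finitely presented groups. Their question about the word problem was answered negatively in \cite{DGR}. This universality does not extend from groups to semigroups. Easdown, Sapir and Volkov \cite{ESV} proved that every periodic element of $\ig{E}$ lies in a subgroup, so that not even the two-element null semigroup embeds in any $\ig{E}$.

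One might expect amalgams of two finite bands to be more restricted still. Amalgamated free products of finite groups are virtually free. Howie \cite{Ho1} proved that every amalgam with an inverse core is embeddable (see also Hall \cite{Ha}), and Cherubini, Meakin and Piochi \cite{CMP} solved the word problem for amalgams of finite inverse semigroups in the category of inverse semigroups. In the opposite direction, following work of Birget, Margolis and Meakin \cite{BiMM}, Sapir \cite{Sa} used Minsky machines to construct an amalgam of two finite nilpotent semigroups with undecidable word problem. Sapir \cite{Sa} and Jackson \cite{Ja} also proved that embeddability of finite amalgams, in a semigroup or in a finite semigroup, is undecidable. To the best of our knowledge these problems have not been settled for bands, nor has it been determined which semigroups embed in products of finite amalgams.

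Our first result shows that amalgams of bands are subject to no restriction at all. Recall that a \emph{local submonoid} of a semigroup $P$ is a monoid $fPf$, where $f\in P$ is an idempotent.

\begin{thm}\label{th1}
There is a band $T$ of order $20$, with a subband $U$ of order $13$, having the following property. For every monoid $M$ there is a band $S_M\supseteq U$ such that $S_M*_UT$ has a local submonoid isomorphic to $M$. If $M$ is finitely presented, then $S_M$ can be chosen finite.
\end{thm}

The maximal subgroup at $f$ is the group of units of $fPf$, so the theorem of \cite{DR} holds for amalgams too. Murskii's embedding theorem \cite{Mu} says that every recursively presented semigroup embeds in a finitely presented one. Hence \emph{a finitely generated semigroup embeds in an amalgamated free product of two finite bands if and only if it is recursively presented}. In particular, such a product can have undecidable word problem.

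The same construction settles the embedding problem. Call a class $\C$ of finite amalgams \emph{inseparable} if no recursive set contains all members of $\C$ that are embeddable in a finite semigroup, and excludes all members of $\C$ that are not weakly embeddable in any semigroup. For such a class embeddability and weak embeddability are undecidable, both in semigroups and in finite semigroups.

\begin{thm}\label{th2}
The class of amalgams of two finite bands, one of which has order at most $24$, is inseparable.
\end{thm}

Finally, we locate the boundary between the positive and the negative results above. A \emph{pseudovariety} is a class of finite semigroups closed under subsemigroups, homomorphic images and finite direct products.

\begin{thm}\label{th3}
Let $\V$ be a pseudovariety of semigroups.
\begin{itemize}
\item[\rm (a)] If $\V$ consists entirely of Clifford semigroups, or entirely of left groups, or entirely of right groups, then the uniform word problem, embeddability and weak embeddability are decidable for finite amalgams with core in $\V$.
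\item[\rm (b)] In all other cases there are $U\in\V$ of order at most $9$ and a finite semigroup $T\supseteq U$ such that every finitely presented semigroup embeds in $S*_UT$ for some finite $S$. Moreover, the class of finite amalgams $[S,T;U]$ with these fixed $T$ and $U$ is inseparable.
\end{itemize}
\end{thm}

The three classes in (a) are the same ones that appear in Higgins's description \cite{Hi} of the varieties of absolutely closed semigroups.

\section{Presentations and a criterion for inseparability}

We write $S^1$ for $S$ with a new identity adjoined. A semigroup presentation $\pre{A}{\Rel}$ is \emph{standard} if all its relations have the form $ab=c$ with $a,b,c\in A$, and there is a letter $\varepsilon\in A$ such that $\Rel$ contains $\varepsilon a=a$ and $a\varepsilon=a$ for all $a\in A$.

Any monoid presentation can be converted into a standard one. Choose a prefix-closed set of words containing the generators and both sides of every relation, and introduce a letter $a_w$ for each word $w$ in this set, with $\varepsilon$ corresponding to the empty word. Impose the relations making $\varepsilon$ an identity, the relations $a_wa_g=a_{wg}$ whenever $g$ is a generator and $wg$ is in the set, and $\varepsilon a_w=a_{w'}$ for each original relation $w=w'$. Finite presentations are converted effectively into finite ones, and any two prescribed words can be represented by single letters.

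We shall use the following theorem of Gurevich and Lewis \cite{GL}, which builds on \cite{Gu}. Among the triples consisting of a finite semigroup presentation and two words, those for which the words are equal in the presented semigroup are recursively inseparable from those for which the words are distinct in some finite quotient of it. Applying the above conversion to the presented semigroup with an identity adjoined, we obtain a criterion in the spirit of Evans \cite{Ev}.

\begin{pro}\label{crit}
Let $\C$ be a class of finite amalgams. Suppose that, from a finite standard presentation $\pre{A}{\Rel}$ of a monoid $M$ and two letters $p,q\in A$, one can compute a finite list of members of $\C$ such that:
\begin{itemize}
\item[\rm (i)] if $p=q$ in $M$, then no member of the list is weakly embeddable;
\item[\rm (ii)] if $p\neq q$ in some finite quotient of $M$, then some member of the list is embeddable in a finite semigroup.
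\end{itemize}
Then $\C$ is inseparable.
\end{pro}

\begin{proof}
Given a recursive separating set for $\C$, testing whether it meets the list would separate the two sets of Gurevich and Lewis.
\end{proof}

\section{Construction of $S_M$ and $T$}

Fix a standard presentation $\pre{A}{\Rel}$ of $M$. As in \cite{DR}, we encode it in a table, and build a band from pairs of mappings acting on the rows and columns. Let $A'=\{a'\::\:a\in A\}$ be a copy of $A$, let $0$ and $\infty$ be new symbols, and put
\[
I=\{0\}\cup A\cup A',\qquad J=\{0,\infty\}\cup A\cup A'.
\]
The elements of $I\times J$ are called \emph{cells}, and we write $e=(0,0)$. Consider the following sequences of cells:
\begin{align}
\label{p1} &(a,b),\ (a',b),\ (a',b'),\ (c,b'),\ (c,0) && ((ab=c)\in\Rel),\\
\label{p2} &(0,a),\ (\varepsilon,a) && (a\in A),\\
\label{p3} &(\varepsilon,a'),\ (\varepsilon,0) && (a\in A),\\
\label{p4} &(a',0),\ (a',\infty),\ (a,\infty) && (a\in A).
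\end{align}
A \emph{link} is a pair $\langle k_1,k_2\rangle$ of consecutive cells in one of these sequences. Each link is either \emph{vertical}, with its two cells in the same column, or \emph{horizontal}, with its two cells in the same row. Take four further symbols and set
\[
R=\{r_1,r_2\}\cup\{\text{vertical links}\},\qquad L=\{l_1,l_2\}\cup\{\text{horizontal links}\}.
\]
Define $\mu:R\times L\to I\times J$ as follows, where $n\in\{1,2\}$:
\[
\mu(r,l)=\begin{cases}
k_n & \text{if } r=\langle k_1,k_2\rangle\text{ and } l=l_n,\\
k_n & \text{if } r=r_n\text{ and } l=\langle k_1,k_2\rangle,\\
e & \text{otherwise.}
\end{cases}
\]

We work in the semigroup of pairs $(\sigma,\tau)$, where $\sigma$ is a transformation of $I\cup L$ written on the left, and $\tau$ is a transformation of $J\cup R$ written on the right. The pairs of constant mappings form an ideal $K$, which we identify with the rectangular band $(I\cup L)\times(J\cup R)$. We identify $r\in R$ and $l\in L$ with the pairs $(\sigma_r,\tau_r)$ and $(\sigma_l,\tau_l)$, where:
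\begin{itemize}
\item $\sigma_r$ fixes $I$ pointwise and sends each $l\in L$ to the row of $\mu(r,l)$, while $\tau_r$ is constant with value $r$;
\item $\tau_l$ fixes $J$ pointwise and sends each $r\in R$ to the column of $\mu(r,l)$, while $\sigma_l$ is constant with value $l$.
\end{itemize}
Composing these mappings gives
\begin{equation}\label{mult}
rr'=r',\quad ll'=l,\quad rl=\mu(r,l),\quad lr=(l,r)\qquad (r,r'\in R,\ l,l'\in L).
\end{equation}
Thus $S_M=R\cup L\cup K$ is a band, and it is finite if the presentation is finite. We record two consequences of the definitions:
\begin{equation}\label{facts}
\sigma_{r_1}=\sigma_{r_2}\text{ and }\tau_{l_1}=\tau_{l_2};\qquad r_1sl_1\in I\times J\text{ for all }s\in S_M^1.
\end{equation}
The first holds because the links in $L$ are horizontal and those in $R$ are vertical. The second holds because $r_1s\in R\cup(I\times(J\cup R))$.

The core of our amalgam is the 13-element subband
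\[
U=\{r_1,r_2,l_1,l_2\}\cup\bigl(\{0,l_1,l_2\}\times\{0,r_1,r_2\}\bigr),
\]
which does not depend on $M$. To obtain $T$, add a new row $*$ and a new column $*$ to the minimal ideal of $U$, and extend the actions by
\[
\sigma_{r_n}(*)=0,\quad (*)\tau_{r_n}=*,\quad \sigma_{l_n}(*)=*,\quad (*)\tau_{l_n}=0\qquad(n=1,2).
\]
The products of $r_1,r_2,l_1,l_2$ are still given by \eqref{mult}, and so
\[
T=\{r_1,r_2,l_1,l_2\}\cup\bigl(\{0,l_1,l_2,*\}\times\{0,r_1,r_2,*\}\bigr)
\]
is a band of order 20 containing $U$. Put $t=(*,*)$.

\begin{lem}\label{pres}
The semigroup $S_M*_UT$ is obtained from $S_M$ by adjoining a generator $t$ subject to the relations
\begin{equation}\label{rel}
l_1t=l_2t=t=tr_1=tr_2,\qquad ete=e,\qquad tet=t.
\end{equation}
\end{lem}

\begin{proof}
The band $T$ is generated by $U$ and $t$, and satisfies \eqref{rel}. So it suffices to show that adjoining $t$ to $U$ subject to \eqref{rel} creates at most seven new elements. Let $u\in U^1$. As $r_1ul_1=e$, we have $tut=tr_1ul_1t=t$. The element $ul_1$ is $l_1$, $l_2$ or $(i,0)$ with $i\in\{0,l_1,l_2\}$, so $ut=ul_1t$ equals $t$ or one of the three elements $(i,0)t$. Dually, $tu$ equals $t$ or one of the three elements $t(0,j)$. Finally,
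\begin{equation}\label{split}
(i,0)\,t\,(0,j)=(i,0)\,ete\,(0,j)=(i,j)
\end{equation}
belongs to $U$.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

Write $S=S_M$ and $P=S*_UT$. We first map $M$ onto a local submonoid of $P$, and then construct an action of $P$ which shows that this mapping is injective.

For a cell $(i,j)$ put $[i,j]=t(i,j)t\in P$. The monoid $tPt$ is generated by the elements $tst=t(r_1sl_1)t$ with $s\in S$, and hence, by \eqref{facts}, by the elements $[i,j]$. The calculation \eqref{split} is valid for every cell, and yields
\begin{equation}\label{fact}
[i,j]=[i,0]\,[0,j],\qquad [0,0]=t.
\end{equation}
If $r=\langle k_1,k_2\rangle$ is a vertical link, then $k_1t=rl_1t=rl_2t=k_2t$. Dually, $tk_1=tk_2$ for a horizontal link. Therefore $[i,j]$ is constant along each of the sequences \eqref{p1}--\eqref{p4}.

For $a\in A$ set
\[
\bar a=[a,0],\qquad g_a=[0,a'],\qquad h=[0,\infty],\qquad f=\bar\varepsilon.
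\]
Sequence \eqref{p2}, together with \eqref{p1} for the relation $\varepsilon a=a$, gives $[0,a]=[\varepsilon,a]=\bar a$. Now \eqref{fact} and \eqref{p1} give $\bar a\bar b=[a,b]=\bar c$ for every relation $ab=c$. So $a\mapsto\bar a$ extends to a semigroup homomorphism $\psi:M\to P$. The element $f$ is an idempotent, and $\psi(M)\subseteq fPf$.

By \eqref{p4} we have $[a',0]=[a',0]h=\bar ah$. Hence the monoid $tPt$ is generated by $h$ and the elements $\bar a$, $g_a$ ($a\in A$). Moreover,
\[
fh\cdot h=fh,\qquad f\cdot g_a=f,\qquad fh\cdot\bar a=fh\cdot g_a=\bar a,
\]
by \eqref{p4}, \eqref{p3}, and \eqref{p1} for $\varepsilon a=a$, respectively. It follows that the set $\psi(M)\cup\psi(M)h$, which contains $f$, is closed under right multiplication by $tPt$. Since $f\in tPt$ and $fhf=f$, we obtain
\[
fPf=f(tPt)f\subseteq\bigl(\psi(M)\cup\psi(M)h\bigr)f=\psi(M).
\]
Thus $\psi(M)=fPf$.

We turn to injectivity. Let $N$ be the monoid of all transformations of $M\times\{0,1\}$, written on the right, and define $\hat a,\hat g_a,\hat h\in N$ by
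\begin{gather*}
(m,\delta)\hat a=(ma,0),\qquad (m,\delta)\hat h=(m,1),\\
(m,0)\hat g_a=(m,0),\qquad (m,1)\hat g_a=(ma,0).
\end{gather*}
Attach elements $\alpha_i,\beta_j\in N$ to the rows and columns by
\[
\alpha_0=\beta_0=1,\quad \alpha_a=\beta_a=\hat a,\quad \alpha_{a'}=\hat a\hat h,\quad \beta_{a'}=\hat g_a,\quad \beta_\infty=\hat h,
\]
and call $\alpha_i\beta_j$ the \emph{value} of the cell $(i,j)$. The values are as follows:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccc}
 & 0 & b & b' & \infty\\
\hline
0 & 1 & \hat b & \hat g_b & \hat h\\
a & \hat a & \hat a\hat b & \hat a & \hat a\hat h\\
a' & \hat a\hat h & \hat a\hat b & \hat a\hat b & \hat a\hat h
\end{array}
\]
Comparing this table with \eqref{p1}--\eqref{p4}, we see that the two cells of any link have the same value.

For $s\in S^1$ let $v(s)$ be the value of the cell $r_1sl_1$. If $s$ is a cell then $v(s)$ is its own value, and $v(1)=v(e)=1$. We claim that
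\begin{equation}\label{val}
v(sl_n)=v(s)=v(r_ns),\qquad v(ses')=v(se)\,v(es')
\end{equation}
for $s,s'\in S^1$ and $n=1,2$. As $l_nl_1=l_n$, the first equality says that the cells $r_1sl_1$ and $r_1sl_2$ have the same value. If $r_1s\in R$, these cells are equal or form a link. If $r_1s\in K$, they are equal by \eqref{facts}. The second equality is dual. For the third, write $r_1se=(i,0)$ and $es'l_1=(0,j)$, where $i\in I$ and $j\in J$. Then $v(se)=\alpha_i$, $v(es')=\beta_j$ and $v(ses')=\alpha_i\beta_j$.

Let $S$ and $t$ act on the right on functions $\phi:S^1\to N$ by
\[
(\phi\cdot s)(s')=\phi(ss'),\qquad (\phi\cdot t)(s')=\phi(1)\,v(s').
\]
For $\nu\in N$ and $s\in S^1$ define $\phi_{\nu,s}(s')=\nu\, v(ss')$, and let $\Omega$ be the set of all these functions. We have
\[
\phi_{\nu,s}\cdot s'=\phi_{\nu,ss'},\qquad \phi_{\nu,s}\cdot t=\phi_{\nu v(s),1},
\]
so $\Omega$ is invariant. The three equalities in \eqref{val} show, in turn, that the relations $l_nt=t$, $tr_n=t$ and $ete=e$ hold on $\Omega$. The relation $tet=t$ holds because $v(e)=1$. By Lemma \ref{pres}, we have an action of $P$ on $\Omega$.

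In this action $\phi_{\nu,1}\cdot\bar a=\phi_{\nu\hat a,1}$. Hence, for $m\in M$, the transformation $(\phi_{1,1}\cdot\psi(m))(1)$ sends $(\varepsilon,0)$ to $(m,0)$. So $\psi$ is injective, and Theorem \ref{th1} is proved.

\medskip

To prove Theorem \ref{th2} we apply Proposition \ref{crit}. Suppose that the presentation is finite, and let $p,q\in A$. List, up to isomorphism, all amalgams of bands $[S',T';U']$ with $|S'|\leq 2|S|+1$ and $|T'|\leq 24$ for which there exist:
\begin{itemize}
\item homomorphisms $S\to S'$ and $T\to T'$ that agree on $U$, both denoted by $\theta$;
\item an element $z\in U'$ with $z\,\theta(t)=z$ and $z\,\theta(p,0)\neq z\,\theta(q,0)$.
\end{itemize}
This list can be computed by exhaustive search.

Suppose that $p=q$ in $M$. Then $[p,0]=[q,0]$ in $P$. Multiplying on the right by $e$ and using \eqref{split}, we get $t(p,0)=t(q,0)$. Since $\theta$ extends to a homomorphism $P\to S'*_{U'}T'$, in the latter semigroup we have
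\[
z\,\theta(p,0)=z\,\theta(t)\,\theta(p,0)=z\,\theta(t)\,\theta(q,0)=z\,\theta(q,0).
\]
So no member of the list is weakly embeddable.

Suppose now that $p\neq q$ in a finite quotient of $M$. The construction of $N$ and $\Omega$ used only the fact that $M$ satisfies $\Rel$, so we may carry it out with this quotient in place of $M$. Then $\Omega$ is finite, and $\phi=\phi_{1,1}$ is fixed by $t$. Let $S'$ consist of the transformations of $\Omega$ induced by $S$, together with the constant mappings onto the points of $\phi\cdot S^1$. Define $T'$ in the same way from $T$, and put $U'=S'\cap T'$. This is an amalgam of bands, embedded in the finite semigroup of all transformations of $\Omega$. We have $|S'|\leq2|S|+1$, and $|T'|\leq24$ because $\phi\cdot T^1=\phi\cdot tT^1$ and $|tT^1|=4$. Let $z$ be the constant mapping onto $\phi$. Since
\[
(\phi\cdot(p,0))(1)=\hat p\neq\hat q=(\phi\cdot(q,0))(1),
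\]
our amalgam is on the list. This proves Theorem \ref{th2}.

\section{Construction of amalgams with a given core}

From now on $U$ is an arbitrary finite semigroup, and the notation of Sections 3 and 4 is no longer in force. All tensor products are over $U^1$. Thus, if $T\supseteq U$ is a semigroup, $X$ a right $U$-set and $Y$ a left $U$-set, then $X\ot T^1\ot Y$ is the quotient of $X\times T^1\times Y$ by the equivalence generated by
\[
(\xi u,g,\eta)\sim(\xi,ug,\eta),\qquad (\xi,gu,\eta)\sim(\xi,g,u\eta)\qquad(u\in U).
\]
A \emph{lock} over $U$ consists of finite $T$, $X$, $Y$ as above, and elements $x\in X$, $t\in T$, $y\in Y$, such that $\omega=x\ot t\ot y$ satisfies:
\begin{itemize}
\item[(L1)] $\omega=x'\ot1\ot y'$ for some $x'\in X$, $y'\in Y$;
\item[(L2)] whenever $\omega=\xi\ot1\ot\eta$, we have $\xi\notin xU^1$ and $\eta\notin U^1y$.
\end{itemize}
Condition (L1) will allow two elements of $S$ to be multiplied across $t$. Condition (L2) will prevent an element from taking part in two such multiplications at once, and this will keep $S$ finite.

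\begin{pro}\label{lock}
Suppose that there is a lock over $U$, with semigroup $T$. Then every finitely presented semigroup embeds in $S*_UT$ for some finite $S$, and the class of finite amalgams $[S,T;U]$ is inseparable.
\end{pro}

\begin{proof}
After adjoining an identity, we may consider a monoid $M$ with a finite standard presentation $\pre{A}{\Rel}$. Fix $x',y'$ as in (L1). A \emph{marking} of a semigroup $S\supseteq U$ is a family of elements $s(\eta,a,\xi)\in S$, indexed by the triples in $Y\times A\times X$ with $\eta=y$ or $\xi=x$, such that
\begin{gather*}
s(y,a,\xi)\,u=s(y,a,\xi u),\qquad u\,s(\eta,a,x)=s(u\eta,a,x)\qquad(u\in U),\\
s(y,a,x')\,s(y',b,x)=s(y,c,x)\qquad((ab=c)\in\Rel).
\end{gather*}
Given a marking, put $s_a=s(y,a,x)$. The element $s(y,a,\xi)\,g\,s(\eta,b,x)$ of $S*_UT$ depends only on $a$, $b$ and $\xi\ot g\ot\eta$. So (L1) gives
\begin{equation}\label{key}
s_a\,t\,s_b=s(y,a,x')\,s(y',b,x)=s_c\qquad((ab=c)\in\Rel).
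\end{equation}
The operation $w\circ w'=wtw'$ on $S*_UT$ is associative. Hence $a\mapsto s_a$ extends to a mapping $m\mapsto s_m$ from $M$ to $S*_UT$ with $s_mts_{m'}=s_{mm'}$. In particular, $m\mapsto s_mt$ is a homomorphism.

We now construct a finite marked semigroup. Put $\widetilde X=X\ot T^1$ and $\widetilde Y=T^1\ot Y$, which are a right and a left $T$-set respectively. The pairing
\[
\langle\xi\ot g,\,g'\ot\eta\rangle=\xi\ot gg'\ot\eta
\]
is well defined, and satisfies $\langle\rho g,\lambda\rangle=\langle\rho,g\lambda\rangle$ for $\rho\in\widetilde X$, $\lambda\in\widetilde Y$, $g\in T$. Therefore the disjoint union
\[
Q=T\cup(\widetilde Y\times M\times\widetilde X)\cup\{\mathbf 0\}
\]
is a semigroup with zero $\mathbf 0$ and subsemigroup $T$ under the rules
\begin{gather*}
g(\lambda,m,\rho)=(g\lambda,m,\rho),\qquad(\lambda,m,\rho)g=(\lambda,m,\rho g),\\
(\lambda,m,\rho)(\lambda',m',\rho')=\begin{cases}(\lambda,mm',\rho')&\text{if }\langle\rho,\lambda'\rangle=\omega,\\ \mathbf 0&\text{otherwise.}\end{cases}
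\end{gather*}
Write $s(\eta,m,\xi)=(1\ot\eta,m,\xi\ot1)$. Let $S\subseteq Q$ consist of $U$, $\mathbf 0$ and the elements
\begin{align}
\label{k1} &s(\eta,a,\xi) && (a\in A;\ \eta\in U^1y\text{ or }\xi\in xU^1),\\
\label{k2} &s(\eta,ab,\xi) && (a,b\in A;\ \eta\in U^1y\text{ and }\xi\in xU^1).
\end{align}
This set is closed under multiplication by $U$. Suppose that a product $s(\eta,m,\xi)s(\eta',m',\xi')$ of two listed elements is not $\mathbf 0$. By (L2) we have $\xi\notin xU^1$ and $\eta'\notin U^1y$. So both factors are of type \eqref{k1}, with $\eta\in U^1y$ and $\xi'\in xU^1$, and their product is of type \eqref{k2}. Thus $S$ is a marked semigroup of order at most
\[
d=|U|+1+|X||Y|(|A|+|A|^2),
\]
and $[S,T;U]$ is embedded in $Q$. The induced homomorphism $S*_UT\to Q$ sends $s_mt$ to $(1\ot y,m,x\ot t)$, because $\langle x\ot t,1\ot y\rangle=\omega$. Hence $m\mapsto s_mt$ is an embedding.

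For the second assertion let $p,q\in A$, and list all amalgams $[S,T;U]$ such that $|S|\leq d$ and $S$ has a marking with $s_p\neq s_q$. If $p=q$ in $M$, then $s_p=s_q$ in $S*_UT$, so none of them is weakly embeddable. If $p\neq q$ in a finite quotient of $M$, we use that quotient in the construction of $Q$, and obtain a member of the list embedded in a finite semigroup. Proposition \ref{crit} now applies.
\end{proof}

\begin{pro}\label{three}
There is a lock over each of the following semigroups, and over its dual:
\begin{itemize}
\item[\rm (a)] the three-element null semigroup;
\item[\rm (b)] the direct product of a three-element chain and a three-element right zero semigroup;
\item[\rm (c)] the $3\times3$ rectangular band.
\end{itemize}
\end{pro}

\begin{proof}
The definition of a lock is left-right symmetric, so the duals need no separate treatment.

(a) Let $T$ be the Rees quotient of the free semigroup on $\{u,t\}$ by the ideal of words that are not factors of $utu$. Put $v=utu$, so that $U=\{u,v,0\}$ is null. Take $X=Y=U^1$ and $x=y=u$. Then $\omega=u\ot t\ot u=v\ot1\ot1$. If $\omega=\xi\ot1\ot\eta$, then multiplying out gives $\xi\eta=v$. So $\{\xi,\eta\}=\{1,v\}$, which is disjoint from $uU^1=U^1u=\{u,0\}$.

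(b), (c) In both cases $U=W\times\{i,j,k\}$, where the second factor is a right zero semigroup, and $W=\{w_0,w_1,w_2\}$ is a chain in (b) and a left zero semigroup in (c). We realise $W$ by transformations of a set $Z$, written on the right:
\[
\text{(b)}\quad
\begin{array}{c|ccc}
z&0&1&2\\ \hline
zw_0&0&1&2\\
zw_1&0&1&1\\
zw_2&0&0&0
\end{array}
\qquad\qquad
\text{(c)}\quad
\begin{array}{c|ccccc}
z&0&1&2&3&4\\ \hline
zw_0&0&1&2&0&2\\
zw_1&0&1&2&0&1\\
zw_2&0&1&2&1&2
\end{array}
\]
Let $\Omega$ consist of the symbols $z_r$ ($z\in Z$, $r\in\{i,j,k\}$), subject only to the identifications
\[
1_i=1_k,\qquad 2_i=2_j.
\]
The rule $z_r\cdot(w,r')=(zw)_{r'}$ embeds $U$ in the semigroup $T$ of all transformations of $\Omega$. This semigroup also acts on the left on the subsets of $\Omega$, by taking preimages. Let $t$ be the constant mapping onto $2_i$, let $F=\{1_j,2_j\}$, and put
\[
X=\{z_r\::\:zw_0\neq2\},\qquad Y=U^1F.
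\]
The tables show that $X$ is $U$-invariant. Finally, set $x=0_i$, $x'=1_i$ and
\[
y=(w_0,i)F=\{z_r\::\:zw_0=2\},\qquad y'=(w_0,j)F=\{z_r\::\:zw_0\neq0\}.
\]

To verify (L2), note that the truth of the statement `$\xi g\in\eta$' depends only on $\xi\ot g\ot\eta$, and that $xt\in y$. So $\omega=\xi\ot1\ot\eta$ implies $\xi\in\eta$. The invariant set $xU^1=\{0_i,0_j,0_k\}$ is disjoint from $F$, and hence from every member of $Y$. The invariant set $X$ is disjoint from $y$, and hence from every member of $U^1y$. This proves (L2).

We verify (L1) in four steps. First, $ut=t$ for all $u\in U$, so $\xi\ot t\ot y=\xi u\ot t\ot y$. In case (b) we have $x'(w_2,i)=x$. In case (c) we have $3_i(w_0,i)=x$ and $3_i(w_2,i)=x'$. Either way, $\omega=x'\ot t\ot y$.

Second, $t(w_0,i)=t(w_0,j)$ because $2_i=2_j$. Hence $\omega=x'\ot t\ot y'$.

Third, let $t_1\in T$ send $0_k$ to $0_i$ and all other points to $2_i$. Then $(w_0,i)t_1=t$. The mapping $t_2=(w_0,k)t_1$ sends $z_r$ to $0_i$ if $zw_0=0$, and to $2_i$ otherwise. As $x'(w_0,i)=x'(w_0,k)$, we obtain $\omega=x'\ot t_2\ot y'$.

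Fourth, in case (b) let $t_3=t_2$. In case (c) let $t_3$ send $z_r$ to $0_i$, $4_i$ or $2_i$ according as $zw_0$ is $0$, $1$ or $2$. In both cases $t_3(w_0,i)=t_2$. The mapping $u=t_3(w_1,i)$ lies in $U$: it equals $(w_1,i)$ in case (b) and $(w_0,i)$ in case (c). From the tables, $(w_0,i)y'=(w_1,i)y'=y'$ and $x'u=x'$. Therefore
\[
\omega=x'\ot t_3\ot y'=x'\ot u\ot y'=x'\ot1\ot y'.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th3}}

Suppose that $\V$ contains none of the semigroups of Proposition \ref{three}, nor their duals. Then it does not contain the two-element null semigroup. That semigroup is a quotient of every finite monogenic semigroup which is not a group. So all members of $\V$ are unions of groups, and hence semilattices of completely simple semigroups \cite[Theorem 4.1.3]{Ho2}.

Furthermore, $\V$ contains at most one of the three two-element bands, since any two of them generate a pseudovariety containing (b), its dual, or (c). If the left zero and right zero bands are both absent, then all members of $\V$ are semilattices of groups, that is, Clifford semigroups. If the semilattice and the left zero band are absent, then all members are right groups. The remaining case is dual. Part (b) of the theorem therefore follows from Propositions \ref{lock} and \ref{three}.

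Embeddability and weak embeddability of a finite amalgam are decided by finitely many instances of its word problem. So part (a) follows from the next result and its dual. The proof uses Hall's method of extending representations \cite{Ha}. The inverse case is a short deduction from known results, while the case of right groups needs an additional condition on the representations.

\begin{pro}\label{tame}
There is an algorithm which, given a finite amalgam $[S,T;U]$ whose core is an inverse semigroup or a right group, and two words over $S\cup T$, decides whether they are equal in $P=S*_UT$.
\end{pro}

\begin{proof}
A \emph{fragment} is a right $U$-set $\Omega$, written as a union $\Omega_S\cup\Omega_T$ of two $U$-subsets, together with actions of $S$ on $\Omega_S$ and of $T$ on $\Omega_T$ which extend that of $U$. Words over $S\cup T$ act partially on a fragment, one letter at a time. A fragment with $\Omega_S=\Omega_T$ is the same thing as a right $P$-set.

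If $U$ is a right group, then it has no proper right ideals, so each set $pU$ ($p\in\Omega$) is a minimal non-empty $U$-subset. We call these sets \emph{orbits}. Being quotients of $U$, they fall into finitely many isomorphism types. In this case we say that a fragment is \emph{good} if each of its orbits is isomorphic to an orbit inside $\Omega_S$, and also to an orbit inside $\Omega_T$. If $U$ is inverse and not a right group, we regard all fragments as good.

We claim that every good fragment $\Omega$ extends to a $P$-set. It suffices to extend $\Omega$ to a good fragment $\Omega'$ with $\Omega'_T=\Omega'$ and $\Omega'_S=\Omega_S$. We can then repeat this step, alternating between $S$ and $T$, and take the union.

Suppose that $U$ is a right group. An orbit which is not contained in $\Omega_T$ is disjoint from it. For each such orbit $O$, attach to $\Omega$ a new copy of the $T$-set $\Omega_T$, identifying $O$ with an isomorphic orbit of that copy. Let $\Omega'$ be the resulting $U$-set. Now $T$ acts on the disjoint union of $\Omega_T$ and the new copies, and this union contains every orbit. Fix an idempotent $e\in U$. For each remaining point $p$ define $pg=(pe)g$ for $g\in T$. This gives an action of $T$ on $\Omega'$, which extends the action of $U$ because $e$ is a left identity of $U$. No new isomorphism types of orbits have appeared, so $\Omega'$ is good.

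Suppose that $U$ is inverse. By the theorem of Bulman-Fleming and McDowell \cite{BF}, the inverse monoid $U^1$ is absolutely flat: tensoring with any left or right $U^1$-set preserves injective morphisms. Hence $p\mapsto p\ot1$ embeds every right $U$-set $\Delta$ in $\Delta\ot T^1$, and we may regard $\Omega_T\ot T^1$ as a $T$-subset of $\Omega\ot T^1$.

If $p\in\Omega\setminus\Omega_T$, then $p\ot1\notin\Omega_T\ot T^1$. Indeed, let $\Delta$ consist of two copies of $\Omega$ glued along $\Omega_T$, and let $p_1\neq p_2$ be the two copies of $p$. An equality $p\ot1=q\ot g$ with $q\in\Omega_T$ would give $p_1\ot1=q\ot g=p_2\ot1$ in $\Delta\ot T^1$, a contradiction. Now let $\Omega'$ be obtained from $\Omega\ot T^1$ by collapsing the fibres of the $T$-morphism $\Omega_T\ot T^1\to\Omega_T$, $q\ot g\mapsto qg$. It is a $T$-set containing $\Omega$ as a $U$-subset and $\Omega_T$ as a $T$-subset. This proves the claim.

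Next we show that two words $w,w'$ are distinct in $P$ if and only if some finite good fragment has a point $p$ for which $pw$ and $pw'$ are defined and distinct. Sufficiency follows from the claim. For necessity, consider the right $P$-set $P^1$. Let $\Pi\subseteq P^1$ consist of the elements represented by the prefixes of $w$ and $w'$, including the empty prefix. If $U$ is a right group, then for each isomorphism type of orbit occurring in $P^1$ add to $\Pi$ one point from an orbit of that type. The sets $\Omega_S=\Pi S^1$ and $\Omega_T=\Pi T^1$ form a finite good fragment, in which $p=1$ has the required property.

Finite good fragments can be enumerated effectively from the multiplication tables of $S$ and $T$. We search simultaneously for such a fragment distinguishing $w$ from $w'$, and for a derivation of $w=w'$ from the defining relations. Exactly one of the two searches terminates.
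\end{proof}

This completes the proof of Theorem \ref{th3}.

\section{An example, two remarks and a question}

The mechanism of Proposition \ref{lock} is easiest to see for the null core $U=\{u,v,0\}$, where $T$ has six elements and $utu=v$. Write $a'=s(u,a,1)$ and $a''=s(1,a,u)$. In $S$ we have $a'u=ua''=s_a$ for each generator $a$, and $a'vb''=s_c$ for each relation $ab=c$. The calculation \eqref{key} becomes
\[
s_a\,t\,s_b=a'\,utu\,b''=a'vb''=s_c.
\]
Thus the undecidability results of \cite{Sa,Ja} already hold with a fixed three-element core and a fixed six-element factor.

\begin{rem}
The amalgam in Theorem \ref{th1} may be replaced by an embeddable one. Let $\overline S$ and $\overline T$ be the images of $S_M$ and $T$ in $P=S_M*_UT$, and let $\overline U=\overline S\cap\overline T$. These are bands, the amalgam $[\overline S,\overline T;\overline U]$ is embedded in $P$, and the universal property gives $\overline S*_{\overline U}\overline T\cong P$.
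\end{rem}

\begin{rem}
Theorem \ref{th3} also holds for classes of finite regular semigroups closed under regular subsemigroups, homomorphic images and finite direct products, provided that `Clifford' is replaced by `inverse'. Indeed, a regular semigroup with no two-element left or right zero subsemigroup is inverse, and one with no two-element subsemilattice is completely simple. The rest of the proof is unchanged.
\end{rem}

Theorem \ref{th3} classifies pseudovarieties of cores, but it does not classify individual cores. For instance, it leaves open the case of the $2\times2$ rectangular band. A positive answer to the following question would give a dichotomy for every finite core.

\begin{que}
Let $U$ be a finite semigroup over which there is no lock. Does $S*_UT$ have decidable word problem for all finite semigroups $S,T\supseteq U$?
\end{que}

\end{document}
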